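\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{\ \rule{1ex}{1ex}\par\vspace{0.4truecm}}

\newcommand{\fP}{\mathfrak P}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathscr D}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\bD}{\mathbf D}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\RGd}{\mathbb R\underline{\Gamma}^{\dagger}}
\newcommand{\RHom}{\mathbb R{\rm Hom}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Gn}{\Gamma^{\natural}}
\newcommand{\Lot}{\otimes^{\mathbb L}}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}

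\begin{document}

\title{{\bf The Overconvergent Riemann--Hilbert Correspondence without Frobenius}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

On a smooth variety in characteristic zero, the coefficients of de Rham cohomology can be described either as holonomic $\sD$-modules or, following Deligne, as constructible pro-crystals on the infinitesimal site. Both descriptions have $p$-adic analogues. To a smooth formal scheme $\fP$ of mixed characteristic one attaches the category
\begin{equation}\label{c1}
\bD^b_{\rm cons}(\fP)
\end{equation}
of complexes on the generic fibre whose cohomology sheaves are constructible isocrystals, and the category
\begin{equation}\label{c2}
\bD^b_{\rm ovcoh}(\fP)
\end{equation}
of Caro's overcoherent complexes of modules over Berthelot's ring $\sD^\dagger$. The second category contains all the overholonomic complexes.

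Le Stum introduced constructible isocrystals and conjectured that, in the presence of a Frobenius structure, specialization identifies the two theories. He proved this for curves with a lifting of Frobenius (\cite{LS2}, \cite{LS3}). Abe and Lazda constructed a specialization functor in any dimension, and conjectured that it is an equivalence ``at least for objects of Frobenius type'', that is, for iterated extensions of objects admitting a Frobenius structure (\cite[Introduction]{AL}). Lazda then proved the correspondence for objects of Frobenius type, at the level of triangulated categories, and deduced the comparison between rigid and $\sD$-module cohomology for such coefficients (\cite{La}).

Neither \eqref{c1} nor \eqref{c2} involves Frobenius in its definition, and many overholonomic objects are not of Frobenius type. The simplest is the Kummer isocrystal $t^\alpha$, with $\alpha\in\mathbb Z_p$ irrational and non-Liouville (see \cite{Ca5} for large classes of examples). The two categories cannot be equivalent by specialization, since a Liouville exponent produces infinite dimensional cohomology. What one can ask is whether the whole of \eqref{c2} embeds into \eqref{c1}. Caro's d\'evissage (\cite{Ca2}, \cite{Ca4}) describes an overcoherent complex stratum by stratum, but it does not compare the extensions between different strata. As far as we know, the question was open without Frobenius. In this article we answer it affirmatively.\\

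In \S\ref{s1} we lift the direct image $\mathbb R{\rm sp}_*$ to a triangulated functor $\Sp\colon\bD^b_{\rm cons}(\fP)\to\bD^b(\sD^\dagger)$. In \S\ref{s2} we prove (Theorem \ref{ff}): {\sl if $F$ and $G$ are constructible complexes and $\Sp F$ is coherent, then}
$$
\RHom(F,G)\cong\RHom_{\sD^\dagger}(\Sp F,\Sp G).
$$
No further condition is imposed on $G$. In \S\ref{s3} we establish a Kashiwara equivalence along a stratum whose closure may be singular, and in \S\ref{s4} a generic finiteness theorem. They lead to our main result (Theorem \ref{main}): {\sl every overcoherent complex is the specialization of a constructible complex, and $\Sp$ induces an equivalence}
$$
\{F\in\bD^b_{\rm cons}(\fP)\ :\ \Sp F\ \text{is overcoherent}\}\ \stackrel{\cong}{\longrightarrow}\ \bD^b_{\rm ovcoh}(\fP).
$$
We deduce that the rigid cohomology of a possibly singular variety, embedded in a smooth proper formal scheme, is computed by $\sD^\dagger$-modules for every overconvergent isocrystal $E$. It is finite dimensional as soon as $E^\vee$ is overholonomic (Corollary \ref{rigid}). We do not give a criterion for a given isocrystal to be overcoherent. With Frobenius, overcoherence is the theorem of Caro and Tsuzuki (\cite{CT}).\\

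The method has two steps. We first keep track of topologies, by working with presheaves on Banach spaces. This is an elementary version of the left heart of Schneiders (\cite{Sc}). In this setting specialization is fully faithful on all constructible complexes, because of a Poincar\'e Lemma analogous to the one in Grothendieck's linearization (\cite{Gr}). Then Baire's theorem shows that, for a coherent complex, the topology carries no extra information. The use of idempotent algebras to describe supports comes from Ben-Bassat and Kremnizer (\cite{BK}) and from Clausen and Scholze (\cite{CS}). Its use for operators of infinite order appears in the theory of the analytic de Rham stack (\cite{RC}). A stack-theoretic approach to arithmetic $\sD$-modules is developed by Qin (\cite{Qi}). Our proofs do not use the results of \cite{AL}, \cite{La} or \cite{Qi}.

\section*{Preliminaries}

{\bf Notations}: $\cV$ is a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\varpi$, perfect residue field and fraction field $K$. We put $\omega=|p|^{1/(p-1)}$, and all radii are taken in $\sqrt{|K^\times|}$. We denote by $\fP$ a smooth, separated, quasi-compact formal $\cV$-scheme of relative dimension $d$, by $P$ its special fibre, and by ${\rm sp}\colon X\to\fP$ its adic generic fibre. We write $\sD_X$ for the sheaf of differential operators of finite order on $X$, and $\sD^\dagger$ for $\sD^\dagger_{\fP,\mathbb Q}$. We say that $\fP$ is {\sl small} if it is affine and connected and has \'etale coordinates $x_1,\dots,x_d$. In this case we put $A=\cO(X)$.

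If $Z\subset X$ is locally closed, $F_Z$ is the extension by zero of $F|_Z$. A complex of modules over a ring is {\sl perfect} if it lies in the thick subcategory generated by the ring. All our triangulated functors come from dg functors, so they act on the complexes $\RHom$.

\subsection{Constructible Isocrystals}\label{p1}

Let $[x]$ be the maximal generalization of $x\in X$. The tube of a locally closed $Y\subset P$ is $\tube Y=\{x:{\rm sp}([x])\in Y\}$ (\cite[\S1]{AL}). It is open if $Y$ is closed, and closed if $Y$ is open. An {\sl overconvergent isocrystal} on $Y$ is a coherent $\cO_X|_{\tube Y}$-module with an integrable connection whose Taylor isomorphism extends to the tube of $Y$ in $\fP\times\fP$. This is Berthelot's overconvergence along $\overline Y\smallsetminus Y$. We use the following facts (\cite[\S\S2.1--2.3]{Be1}, \cite{LS1}).

(I1) Overconvergent isocrystals are locally free and extend, with their connection, to a neighbourhood of $\tube Y$. Among modules with integrable connection they are stable under kernels, cokernels and extensions.

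(I2) Let $\mathfrak Y\subset\fP$ be a flat closed formal subscheme, whose special fibre contains $Y$ as an open subscheme, and which is smooth along $Y$. Restriction is an equivalence between overconvergent isocrystals on $Y$ computed in $\fP$ and in $\mathfrak Y$.

(I3) Suppose moreover that $\mathfrak Y$ is affine, that $Y$ is defined in it by $g\ne0$, and that there are \'etale coordinates along $Y$. A connection is overconvergent if, for every $\eta<1$ and all $\lambda<1$ close enough to $1$, its sections $e$ over $\{|g|\ge\lambda\}\subset\mathfrak Y_K$ satisfy $\|\partial^{[k]}e\|\,\eta^{|k|}\to0$. Here $\partial^{[k]}=\partial^k/k!$.

\begin{definition}
A $\sD_X$-module is a {\bf constructible isocrystal} if $P$ has a finite partition into locally closed subsets, on whose tubes it restricts to overconvergent isocrystals (cf.\ \cite[Corollary 5.12]{LS2}, \cite{LS3}). We denote by $\bD^b_{\rm cons}(\fP)\subset\bD^b(\sD_X)$ the full subcategory of complexes with such cohomology sheaves.
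\end{definition}
By (I1) this is a triangulated subcategory. Membership in it is local on $\fP$.

\subsection{Arithmetic $\sD$-Modules}\label{p2}

For a divisor $T\subset P$ and a coherent complex $M$, one puts $M({}^\dagger T)=\sD^\dagger({}^\dagger T)\Lot_{\sD^\dagger}M$. We recall Berthelot's results (\cite[\S\S2.4, 3.6, 4.2, 4.3]{Be2}, \cite[\S4.4]{Be3}).

(D1) If $\fP$ is small, then $\bD^b_{\rm coh}(\sD^\dagger)$ consists of the perfect complexes, and $\RG$ identifies it with the category of perfect complexes over $\Gamma(\fP,\sD^\dagger)$.

(D2) If $\fP$ is small and $T=V(g)$, possibly empty, then $\sD^\dagger({}^\dagger T)$ has no higher cohomology. Its sections are the series $\sum a_k\partial^{[k]}$ such that, for some $\lambda,\eta<1$, the $a_k$ are functions on $\{|g|\ge\lambda\}$ with $\|a_k\|=O(\eta^{|k|})$.

(D3) If $M$ is coherent and supported on $T$, then $M({}^\dagger T)=0$.

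A complex $M\in\bD^b_{\rm coh}(\sD^\dagger)$ is {\sl overcoherent} if $(u^!M)({}^\dagger T)$ is coherent over $\sD^\dagger_{\mathfrak Q,\mathbb Q}$, for every smooth $u\colon\mathfrak Q\to\fP$ and every divisor $T$ of the special fibre of $\mathfrak Q$. As in \cite{Ca4}, we always require this after every extension $\cV\to\cV'$ of complete discrete valuation rings with perfect residue fields, and we make the same convention for overholonomicity. We use the following facts (\cite{Ca1}, \cite{Ca3}).

(D4) Overcoherence is local, can be checked on cohomology sheaves, and is stable under cones and extraordinary inverse images. For $Y\subset P$ closed and $M$ overcoherent, there is a triangle $\RGd_YM\to M\to M({}^\dagger Y)$ of overcoherent complexes. Its first term is supported on $Y$, and its third term is right orthogonal to the overcoherent complexes supported on $Y$. For $Y'\subset Y$ closed, one puts $\RGd_{Y\smallsetminus Y'}M=(\RGd_YM)({}^\dagger Y')$.

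(D5) Overholonomic complexes are overcoherent. They include $\cO_{\fP,\mathbb Q}$, and they are stable under the functors $\RGd$ and under the duality $\mathbb D$. This duality is an anti-equivalence which preserves supports and fixes $\cO_{\fP,\mathbb Q}$.

\subsection{Presheaves on Banach Spaces}\label{p3}

By a Banach space we mean a $K$-Banach space having a dense subspace of dimension at most ${\rm card}(K)$. Since $K$ is discretely valued, every Banach space is isomorphic to some $c_0(I)$, and every continuous linear surjection between Banach spaces splits.

Let $\sA$ be the abelian category of contravariant $K$-linear functors from Banach spaces to vector spaces. We identify a Banach space with the functor which it represents. Banach spaces are then compact projective generators of $\sA$, and a sequence of Banach spaces is exact in $\sA$ if and only if it is algebraically exact. The exact functor $N\mapsto N(K)$ gives the underlying vector space.

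The completed tensor product extends to a tensor product $\otimes$ on $\sA$ which commutes with colimits. Banach spaces are flat. Indeed, every object is a filtered colimit of cokernels of injections of Banach spaces, and $c_0(I)\otimes-$ preserves such injections. For an algebra $R$ in $\sA$, we write $\bD(R)$ for the derived category of left $R$-modules in $\sA$. The functor $N\mapsto N(K)$, with values in complexes over the abstract ring $R(K)$, has a left adjoint $R\Lot_{R(K)}-$. These two functors identify the perfect complexes on both sides. A module is {\sl finitely generated} if it is a quotient of some $R^n$.

An object of $\sA$ is {\sl countably presented} if it is a sequential colimit of cokernels of maps of Banach spaces. Such cokernels form an abelian subcategory, because kernels exist among Banach spaces. Therefore countably presented objects are stable under kernels, cokernels, extensions, tensor products and countable colimits. The next lemma is a form of Grothendieck's factorization theorem.

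\begin{lemma}\label{baire}
(1) If $N$ is countably presented and $N(K)=0$, then $N=0$.\\
(2) Let $R$ be a countably presented algebra. If $N\in\bD(R)$ has countably presented cohomology and $N(K)$ is perfect over $R(K)$, then $R\Lot_{R(K)}N(K)\cong N$. Similarly, if $N$ is a countably presented module and $N(K)$ is finitely presented over $R(K)$, then $R\otimes_{R(K)}N(K)\cong N$.
\end{lemma}
\begin{Proof}
(1) Write $N=\varinjlim N_m$ as in the definition. A map from a Banach space $B$ to $N$ factors through some $N_n$. For $m\ge n$, the kernel of $B\to N_m$ is the image of a map of Banach spaces $B_m\to B$. Since $N(K)=0$, the set $B$ is the union of the images of the $B_m$. By Baire's theorem and the open mapping theorem, one of the maps $B_m\to B$ is surjective. It then splits, so $B\to N_m$ is zero.

(2) Apply (1) to the cohomology of the cone of the counit, respectively to its kernel and cokernel.
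\end{Proof}

\subsection{Rings of Differential Operators}\label{p4}

Let $\fP$ be small, let $g\in\cO(\fP)$ be non-zero modulo $\varpi$, and let $\|\cdot\|_\lambda$ be the spectral norm on $W_\lambda=\{|g|\ge\lambda\}$. Let $z_1,\dots,z_d\in\cO(\fP)$ be \'etale coordinates on $D(g)$. For some integer $b$ and all $\lambda$ close to $1$, the Jacobian $J=\det(\partial z/\partial x)$ satisfies $|J|\ge\lambda^b$ on $W_\lambda$. By the inversion of power series we have
\begin{equation}\label{change}
\partial_z^{[k]}=\sum_{|l|\le|k|}c_{kl}\,\partial_x^{[l]},\qquad \partial_x^{[k]}=\sum_{|l|\le|k|}c'_{kl}\,\partial_z^{[l]},
\end{equation}
with $c_{kl}\in J^{-2|k|}\cO(\fP)$ and $c'_{kl}\in\cO(\fP)$. Cauchy's inequality gives $\|\partial_x^{[l]}f\|_\lambda\le\lambda^{-|l|}\|f\|_\lambda$. Hence, writing $\partial=\partial_z$ and $a=2b+1$,
\begin{equation}\label{cauchy}
\|\partial^{[k]}f\|_\lambda\le\lambda^{-a|k|}\|f\|_\lambda .
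\end{equation}
For $r>\omega$, let $\cO(W_\lambda)\langle\partial/r\rangle$ be the space of series $\sum f_k\partial^k$ with $\|f_k\|_\lambda r^{|k|}\to0$, normed by the maximum of these numbers. For $\lambda$ close to $1$, the Leibniz rule and \eqref{cauchy} show that it is an algebra, with
\begin{equation}\label{mult}
\|QQ'\|\le C_r\|Q\|\,\|Q'\|,\qquad C_r=\sup_k|k!|\,(\omega r)^{-|k|/2}<\infty .
\end{equation}
The same estimate allows us to write the coefficients on the right. We define algebras in $\sA$ by
$$
A_g=\varinjlim_{\lambda\to1}\cO(W_\lambda),\qquad D_g=A_g[\partial],\qquad R_g=\varinjlim_{r\to\omega,\ \lambda\to1}\cO(W_\lambda)\langle\partial/r\rangle .
$$
By \eqref{change}, they do not depend on the coordinates. For $g=1$ we write $A$, $D$, $R$. Then $R_g=A_g\Lot_AR$, and by (D2) the ring $R_g(K)$ is the ring of sections of $\sD^\dagger({}^\dagger V(g))$.

Let $\Lambda_r=K\langle\partial/r\rangle$ be the commutative Tate algebra, and $\Lambda=\varinjlim_{r\to\omega}\Lambda_r$. We have $R_g=A_g\otimes\Lambda=\Lambda\otimes A_g$. Therefore, for $N\in\bD(D_g)$,
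$$
R_g\Lot_{D_g}N=\Lambda\Lot_{K[\partial]}N .
$$
We call $N$ {\sl convergent} if it maps isomorphically to this complex. The Koszul resolution of the diagonal of a polydisc gives $\Lambda_r\Lot_{K[\partial]}\Lambda_r=\Lambda_r$, and so the same holds for $\Lambda$. This has two consequences.

(C1) The restriction $\bD(R_g)\to\bD(D_g)$ is fully faithful, and its essential image consists of the convergent complexes.

(C2) If the $\partial_j$ act on a Banach space $B$ by commuting operators of spectral radius $<r$, then $B$ is a $\Lambda_r$-module, and $B\cong\Lambda_r\Lot_{K[\partial]}B$.

\section{The Specialization Functor}\label{s1}

Let $\fU\subset\fP$ be a small open subset and $W\subset\fU_K$ an open affinoid. We put
$$
\sB(W)=\varinjlim_m\ \widehat\sD^{(m)}(\fU)_{\mathbb Q}\,\widehat\otimes_{\cO(\fU_K)}\,\cO(W).
$$
In coordinates this is $(\Lambda\otimes\cO(W))(K)$. It does not depend on $\fU$, and by Tate's acyclicity theorem it defines a sheaf $\sB$ on $X$. The ring ${\rm sp}^{-1}\sD^\dagger$ acts on it on the left. The ring $\sD_X$ acts on the right: functions act on the second factor, and $(Q\otimes f)\theta=Q\theta\otimes f-Q\otimes\theta(f)$ for a vector field $\theta$ on $\fU$. The two actions commute.

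\begin{definition}
For $F\in\bD(\sD_X)$ we put $\Sp F=\mathbb R{\rm sp}_*(\sB\Lot_{\sD_X}F)\in\bD(\sD^\dagger)$.
\end{definition}
This functor commutes with restriction to open subsets of $\fP$. The inclusion $\sD_X\subset\sB$ gives a map $\mathbb R{\rm sp}_*F\to\Sp F$, linear over the operators of finite order.

For the rest of this section $\fP$ is small. The rules $W\mapsto\cO(W)$ and $W\mapsto\Lambda\otimes\cO(W)$ define sheaves $\cO^\natural$ and $\sB^\natural$ with values in $\sA$. They are acyclic on affinoids, because Tate's \v Cech complexes are exact in $\sA$. We put
$$
\Gn F=\RG(X,\cO^\natural\Lot_{\cO_X}F),\qquad \Sp^\natural F=\RG(X,\sB^\natural\Lot_{\sD_X}F).
$$
Here the tensor products are taken over the ordinary sheaves of rings, and everything is computed after evaluation at each Banach space, using Godement resolutions. The functor $\Gn$ goes from $\bD(\cO_X)$ to $\bD(A)$, and from $\bD(\sD_X)$ to $\bD(D)$. The functor $\Sp^\natural$ goes from $\bD(\sD_X)$ to $\bD(R)$. We have
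$$
(\Gn F)(K)=\RG(X,F),\qquad(\Sp^\natural F)(K)=\RG(\fP,\Sp F).
$$
Both functors commute with direct sums, since $X$ is a spectral space of finite dimension.

Let $f_0,\dots,f_n$ generate the unit ideal of $A$, and let $W(\varepsilon)$ be the rational open subset $\{|f_i|\le\varepsilon|f_0|,\ 1\le i\le n\}$. We call
$$
Z=\bigcap_{\varepsilon>1}W(\varepsilon)=\{x:|f_i([x])|\le|f_0([x])|,\ 1\le i\le n\}
$$
a {\sl closed rational set}. Such sets are stable under finite intersections. In describing closed rational sets, and the locally closed sets built from them, we always evaluate inequalities at $[x]$. The $W(\varepsilon)$ form a fundamental system of neighbourhoods of $Z$, so that
$$
A_Z:=\Gn(\cO_Z)=\varinjlim\cO(W(\varepsilon)).
$$
For example $A_Z=A_g$ when $Z=\tube{D(g)}$. The ring of $W=W(1)$ is resolved by the Koszul complex of the $f_0u_i-f_i$ on $A\otimes K\langle u_1,\dots,u_n\rangle$. Tensoring it with the ring of another rational open subset $W'$ gives the analogous resolution over $W'$. Hence (cf.\ \cite{BK})
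\begin{equation}\label{kun}
\cO(W)\Lot_A\cO(W')=\cO(W\cap W'),\qquad A_Z\Lot_AA_{Z'}=A_{Z\cap Z'}.
\end{equation}
Let $\sC\subset\bD(\cO_X)$ be the smallest triangulated subcategory which contains all the $\cO_Z$ and is stable under countable direct sums. It is stable under direct summands, sequential homotopy colimits, and the functors $F\mapsto F_Z$.

\begin{lemma}\label{basic}
Let $F\in\sC$.\\
(1) The cohomology of $\Gn F$ is countably presented.\\
(2) For $Z$ closed rational, the maps $A_Z\Lot_A\Gn F\to A_Z\Lot_A\Gn(F_Z)\leftarrow\Gn(F_Z)$ are isomorphisms.\\
(3) For $W$ rational open, $\cO(W)\Lot_A\Gn F\cong\RG(W,\cO^\natural\Lot_{\cO_X}F)$.\\
(4) $D\Lot_A\Gn F\cong\Gn(\sD_X\otimes_{\cO_X}F)$ and $R\Lot_A\Gn F\cong\Sp^\natural(\sD_X\otimes_{\cO_X}F)$.\\
(5) If $F$ is a complex of $\sD_X$-modules, then $R\Lot_D\Gn F\cong\Sp^\natural F$.
\end{lemma}
\begin{Proof}
Assertions (1)--(4) are stable under cones and countable sums, so we may take $F=\cO_{Z'}$. Then (1) is clear, and (2), (3) follow from \eqref{kun}. In (4), both sides are $K[\partial]\otimes A_{Z'}$, respectively $\Lambda\otimes A_{Z'}$. By (4), the natural map in (5) is an isomorphism for the induced complexes $\sD_X\otimes F_0$ with $F_0\in\sC$. The Spencer resolution expresses $F$ as a finite extension of such complexes.
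\end{Proof}

The following statement is the Poincar\'e Lemma which we need.

\begin{proposition}\label{poin}
Let $F\in\bD^b_{\rm cons}(\fP)$. Then $F\in\sC$, and $\Gn F$ is convergent. Consequently $\Gn F\cong\Sp^\natural F$ in $\bD(D)$.
\end{proposition}
\begin{Proof}
By noetherian induction on $P$, we may assume that $F=E_{\tube Y}$, where $E$ is an overconvergent isocrystal on $Y=V(f_1,\dots,f_n)\cap D(g)$ and $f_i,g\in\cO(\fP)$. For $\eta<1$ and $I\subset\{1,\dots,n\}$, consider the subsets of $\tube Y$
$$
U_\eta=\{|g|=1,\ |f_i|<\eta\ \forall i\},\qquad Z_{\eta,I}=\{|g|=1,\ |f_i|\le\eta\ \forall i,\ |f_i|=\eta\ \forall i\in I\}.
$$
Then $F=\varinjlim_{\eta\to1}F_{U_\eta}$, and $F_{U_\eta}$ has a finite \v Cech resolution by sums of the $F_{Z_{\eta,I}}$. The set $Z=Z_{\eta,I}$ is closed rational. It has the fundamental system of neighbourhoods
$$
W=\{|g|\ge\lambda,\ |f_i|\le\eta/\lambda\ \forall i,\ |f_i|\ge\lambda\eta\ \forall i\in I\},\qquad\lambda\to1 .
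$$
For $\lambda$ close to $1$, $E$ extends to a vector bundle on $W$. Thus $F_Z$ is a direct summand of a finite sum of copies of $\cO_Z$, and $F\in\sC$. Moreover $\Gn(F_Z)=\varinjlim E(W)$.

Now fix $r>\omega$, and take $\omega/r<\rho<\eta<1$. The tube of radius $\rho$ of the diagonal is the product of $X$ with a polydisc $\mathbb B_\rho$, through the first projection $p_1$. On it we have $|p_2^*f-p_1^*f|\le\rho$ for all $f\in\cO(\fP)$. Hence $p_2$ maps $W\times\mathbb B_\rho$ into $W$ when $\lambda\eta>\rho$. By quasi-compactness, the Taylor isomorphism of $E$ is defined on $W\times\mathbb B_\rho$ for $\lambda$ close to $1$. It gives a continuous map
$$
E(W)\longrightarrow E(W)\langle u/\rho\rangle,\qquad e\longmapsto\sum\partial^{[k]}(e)\,u^k .
$$
So the $\partial_j$ have spectral radius at most $\omega/\rho<r$ on $E(W)$. By (C2), the map $N\to\Lambda_r\Lot_{K[\partial]}N$ is an isomorphism for $N=E(W)$. Passing to cones and colimits, it is an isomorphism for $N=\Gn F$. Letting $r$ tend to $\omega$, we find that $\Gn F$ is convergent. The last assertion follows from Lemma \ref{basic}, (5).
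\end{Proof}

Evaluating at $K$, we see that $\mathbb R{\rm sp}_*F\cong\Sp F$ for every constructible complex on any $\fP$. Thus $\Sp$ is a lifting of $\mathbb R{\rm sp}_*$. By (C1), if $E$ is an overconvergent isocrystal on the complement $Y$ of a divisor, then $\Sp(E_{\tube Y})$ is Berthelot's module ${\rm sp}_*E$. In particular $\Sp\,\cO_X=\cO_{\fP,\mathbb Q}$.

For a coherent complex $M$ on a small $\fP$, we put $M^\natural=R\Lot_{R(K)}\RG(\fP,M)$. By (D1), this is a perfect complex.

\begin{corollary}\label{coh}
Let $F\in\bD^b_{\rm cons}(\fP)$ and $M\in\bD^b_{\rm coh}(\sD^\dagger)$. If $\Sp F$ is coherent, the counit $(\Sp F)^\natural\to\Sp^\natural F$ is an isomorphism. Conversely, if $M^\natural\cong\Sp^\natural F$, then $M\cong\Sp F$.
\end{corollary}
\begin{Proof}
The cohomology of $\Sp^\natural F\cong\Gn F$ is countably presented, so the first assertion is Lemma \ref{baire}, (2). An isomorphism $M^\natural\cong\Sp^\natural F$ gives, by (D1), a map $M\to\Sp F$. Let $\fU\subset\fP$ be a principal open subset. By Lemma \ref{basic}, (3), the derived sections of this map over $\fU$ are obtained from $M^\natural\cong\Sp^\natural F$ by applying $\cO(\fU_K)\Lot_A-$ and evaluating at $K$. Hence the map is an isomorphism.
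\end{Proof}

\section{Full Faithfulness}\label{s2}

This section is devoted to the following result.

\begin{theorem}\label{ff}
Let $\fP$ be arbitrary, let $F,G\in\bD^b_{\rm cons}(\fP)$, and suppose that $\Sp F$ is coherent. Then the map
$$
\RHom_{\sD_X}(F,G)\longrightarrow\RHom_{\sD^\dagger}(\Sp F,\Sp G)
$$
is an isomorphism.
\end{theorem}

We begin with the corresponding statements in $\sA$, for $\fP$ small. They need no coherence hypothesis.

\begin{proposition}\label{ffO}
The functor $\Gn\colon\sC\to\bD(A)$ is fully faithful.
\end{proposition}
\begin{Proof}
For $F,G\in\sC$, let $C(F,G)$ be the cone of
$$
\RHom_{\cO_X}(F,G)\longrightarrow\RHom_A(\Gn F,\Gn G).
$$
We have $C(\cO_X,G)=0$, since both sides are $\RG(X,G)$. Moreover, for any closed rational set $Z$,
\begin{equation}\label{van}
F_Z=0\ \text{ and }\ G=G_Z\quad\Longrightarrow\quad C(F,G)=0 .
\end{equation}
Indeed, the first $\RHom$ vanishes because $Z$ is closed. By Lemma \ref{basic}, (2), $\Gn G$ comes from $\bD(A_Z)$ and $A_Z\Lot_A\Gn F=0$, so the second vanishes by adjunction.

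Since $\Gn$ commutes with direct sums, it is enough to show that $C(\cO_Z,G)=0$ for $Z=\{|f_i|\le|f_0|\}$ closed rational. Choose a sequence $\varepsilon_m$ strictly decreasing to $1$, and put $Z_m=\{|f_i|\le\varepsilon_m|f_0|\}$. Then $\cO_Z=\varinjlim\cO_{Z_m}$, and so $C(\cO_Z,G)=\mathbb R\varprojlim C(\cO_{Z_m},G)$. We show that the transition maps are zero.

Let $U=\{|f_i|<\varepsilon_m|f_0|\ \forall i\ge1\}$, an open subset of $X$ contained in $Z_m$. Its complement is the union, for $i\ge 1$, of the closed rational sets
$$
\{|f_i|\ge\varepsilon_m|f_0|,\ |f_i|\ge|f_j|\ \forall j\ge1\},
$$
and none of them meets $Z_{m+1}$. The \v Cech resolution for this finite closed covering shows that $G_{X\smallsetminus U}$ and $G_U$ lie in $\sC$. Together with \eqref{van}, it gives $C(\cO_{Z_{m+1}},G_{X\smallsetminus U})=0$. So the upper arrow of the commutative square
$$
\begin{matrix}
C(\cO_{Z_{m+1}},G_U)&\longrightarrow&C(\cO_{Z_{m+1}},G)\\
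\downarrow&&\downarrow\\
C(\cO_{Z_m},G_U)&\longrightarrow&C(\cO_{Z_m},G)
\end{matrix}
$$
is an isomorphism. On the other hand $G_U=(G_U)_{Z_m}$, so \eqref{van} gives $C(\cO_{X\smallsetminus Z_m},G_U)=0$. Hence the lower left corner is $C(\cO_X,G_U)=0$, and the right vertical arrow is zero.
\end{Proof}

\begin{proposition}\label{ffR}
The functor $\Sp^\natural\colon\bD^b_{\rm cons}(\fP)\to\bD(R)$ is fully faithful.
\end{proposition}
\begin{Proof}
By Proposition \ref{poin} and (C1), we have to show that
$$
\RHom_{\sD_X}(F,G)\longrightarrow\RHom_D(\Gn F,\Gn G)
$$
is an isomorphism. By the Spencer resolution, we may replace $F$ by $\sD_X\otimes F_0$, with $F_0\in\sC$. By Lemma \ref{basic}, (4) and adjunction, the map becomes $\RHom_{\cO_X}(F_0,G)\to\RHom_A(\Gn F_0,\Gn G)$. This is an isomorphism by Proposition \ref{ffO}.
\end{Proof}

\begin{Proof} (of Theorem \ref{ff})\\
Both sides satisfy Mayer--Vietoris for open coverings of $\fP$, so we may assume that $\fP$ is small. Since $\Sp F$ is perfect, $\RG$ induces an isomorphism
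$$
\RHom_{\sD^\dagger}(\Sp F,\Sp G)\cong\RHom_{R(K)}\big((\Sp^\natural F)(K),(\Sp^\natural G)(K)\big).
$$
By Corollary \ref{coh} and adjunction, evaluation at $K$ identifies $\RHom_R(\Sp^\natural F,\Sp^\natural G)$ with the same complex. The composite functors $\RG\circ\Sp$ and $(-)(K)\circ\Sp^\natural$ coincide, so the theorem follows from Proposition \ref{ffR}.
\end{Proof}

\section{Kashiwara's Equivalence along a Stratum}\label{s3}

In this section and the next, $\fP$ is small. We fix $g\in\cO(\fP)$ and functions $y_1,\dots,y_e,t_1,\dots,t_c\in\cO(\fP)$ which are \'etale coordinates on $D(g)$. We assume that
$$
Y=V(t_1,\dots,t_c)\cap D(g)\subset P
$$
is non-empty and irreducible. Let $\mathfrak Y\subset\fP$ be defined by the $t_i$ and by the $\varpi$-torsion of the quotient. It is smooth along $Y$, but may be singular elsewhere.

Put $\bar A_\lambda=\cO(W_\lambda)/(t)$, with the spectral norm. The Taylor homomorphism in the variables $y$ preserves the ideal $(t)$, so \eqref{cauchy} holds on $\bar A_\lambda$ for the operators $\partial_y^{[k]}$. As in \S\ref{p4}, we obtain algebras
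$$
\bar A=\varinjlim\bar A_\lambda,\qquad\bar D=\bar A[\partial_y],\qquad\bar R=\varinjlim\bar A_\lambda\langle\partial_y/r\rangle,
$$
for which \eqref{mult} and (C1) hold. We write $\Lambda=\Lambda_t\otimes\Lambda_y$ according to the two groups of variables.

The subring $A_g\otimes\Lambda_y$ of $R_g$ commutes with the $t_i$. Therefore $R_g/\sum R_gt_i=\Lambda_t\otimes\bar R$ is an $(R_g,\bar R)$-bimodule. As a left module, it is resolved by the Koszul complex of the right multiplications by the $t_i$. Tensoring with it gives a functor
$$
\iota_+\colon\bD(\bar R)\longrightarrow\bD(R_g),\qquad\iota_+N=\Lambda_t\otimes N .
$$
This functor is exact and faithful on modules, and preserves perfect complexes. Its right adjoint $\iota^!$ is computed by the Koszul complex of the $t_i$, placed in degrees $0,\dots,c$.

We say that $N\in\bD(R_g)$ is {\sl supported on $Y$} if $A_{t_i}\Lot_AN=0$ for all $i$. The next result is a version, in $\sA$, of the Berthelot--Kashiwara theorem (\cite[\S5.3]{Be4}).

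\begin{proposition}\label{kash}
The functor $\iota_+$ is an equivalence between $\bD(\bar R)$ and the category of complexes supported on $Y$. Its inverse is $\iota^!$.
\end{proposition}
\begin{Proof}
On $\Lambda_t\otimes N$, the function $t_i$ acts on the first factor, as minus the derivative with respect to the variable $\partial_{t_i}$. So the Koszul complex of $\Lambda_t$ is the de Rham complex of an overconvergent polydisc. It is a resolution of $K$, and this remains true in $\sA$ by Lemma \ref{baire}. Hence the unit $N\to\iota^!\iota_+N$ is an isomorphism.

For any $N'\in\bD(A)$, the complex $A_{t_i}\Lot_AN'$ is the colimit, as $\lambda\to1$, of the cones of $1-ut_i$ on $K\langle\lambda u\rangle\otimes N'$. On $K\langle\partial_t/r\rangle$ the operator $t_i$ has spectral radius at most $\omega/r<1$. Thus $1-ut_i$ is invertible on $K\langle\lambda u\rangle\otimes K\langle\partial_t/r\rangle$ for $\lambda>\omega/r$. It follows that $\iota_+N$ is supported on $Y$.

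Considering the cone of the counit, it remains to prove that a complex $C$ supported on $Y$, with $\iota^!C=0$, is zero. Let $s=(s_1,\dots,s_c)$ be new variables and $\eta<1$. The series $\exp(-s\cdot\partial_t)$ converges in $K\langle s/\eta\rangle\otimes\Lambda_r$ when $\eta r<\omega$. So it defines an automorphism of $K\langle s/\eta\rangle\otimes C$, which conjugates $t_i$ into $t_i-s_i$. The Koszul complex of the $t_i$ is acyclic, hence so is that of the $t_i-s_i$. This says that
$$
\cO(\{|t_i|\le\eta\ \forall i\})\Lot_AC=0\qquad\text{for all }\eta<1 .
$$
Passing to the colimit, $A_{Z_\eta}\Lot_AC=0$ for the closed rational sets $Z_\eta=\{|t_i|\le\eta\ \forall i\}$, $\eta<1$. Put $U_\eta=\{|t_i|<\eta\ \forall i\}$. Since $U_\eta\subset Z_\eta$, Lemma \ref{basic}, (2) gives $\Gn(\cO_{U_\eta})\Lot_AC=0$. Letting $\eta$ tend to $1$, we get $\Gn(\cO_{U_1})\Lot_AC=0$. But the complement of $U_1$ is the union of the sets $\tube{D(t_i)}$, and $C$ is supported on $Y$. By the \v Cech resolution, $\Gn(\cO_{U_1})\Lot_AC\cong C$. So $C=0$.
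\end{Proof}

\begin{lemma}\label{fg}
Let $H$ be an $\bar R$-module. If $\iota_+H$ is finitely generated over $R_g$, then $H$ is finitely generated over $\bar R$.
\end{lemma}
\begin{Proof}
A finite set of generators of $\Lambda_t\otimes H$ comes from $K\langle\partial_t/r\rangle\otimes B$, for some $r$ and some map $u\colon B\to H$ from a Banach space. Elements of this tensor product are given by null sequences in $B$. A null sequence in $B$ is the product of a null sequence of scalars and another null sequence in $B$. Hence the generators come from $K\langle\partial_t/r\rangle\otimes B'$, where $B'=c_0(\mathbb N)$ and $\kappa\colon B'\to B$ is a norm limit of maps of finite rank.

Let $q\colon\bar R\otimes B'\to H$ be the map induced by $u\kappa$. The image of $\iota_+q$ contains the generators. So $\iota_+q$ is an epimorphism, and therefore $q$ is an epimorphism. Since $B$ is compact and projective, $u$ lifts to a map $B\to Q\otimes B'$, where $Q$ is one of the Banach algebras whose colimit is $\bar R$. Composing with $\kappa$ and extending linearly, we get a $Q$-linear endomorphism $v$ of $Q\otimes B'$, whose extension to $\bar R\otimes B'$ satisfies $qv=q$.

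Approximating $\kappa$, we write $v=v_1+v_2$, where $v_1$ factors through a finite free $Q$-module and $\|v_2\|<1$. Then $1-v_2$ is invertible, and $qv_1=q(1-v_2)$ is an epimorphism. Thus $H$ is finitely generated.
\end{Proof}

\section{Generic Finiteness}\label{s4}

We keep the notation of \S\ref{s3}. Let $\xi\in\mathfrak Y_K$ be the Gauss point over the generic point of $Y$, and $L$ its completed residue field. It has uniformizer $\varpi$, and its residue field is the function field of $Y$. The operators $\partial_y^{[k]}$ extend to $L$ with norm at most $1$.

By {\sl shrinking} we mean replacing $g$ by $gg'$, where $g'\in\cO(\fP)$ does not vanish identically on $Y$, and extending the scalars of all modules and complexes accordingly. We shall prove the following theorem.

\begin{theorem}\label{gen}
Let $N\in\bD(R_g)$ be perfect and supported on $Y$. Suppose that $(L\Lot_AN)(K)$ has finite dimensional cohomology over $L$. Then, after shrinking, $N$ is isomorphic in $\bD(R)$ to $\Sp^\natural F$, for some $F\in\bD^b_{\rm cons}(\fP)$.
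\end{theorem}

Since $Y$ is smooth and irreducible, $\xi$ is the only Shilov point of the tube of $Y$ in $\mathfrak Y_K$. By compactness,
\begin{equation}\label{shilov}
\lim_{\lambda\to1}\|f\|_\lambda=|f(\xi)|\qquad(f\in\bar A(K)).
\end{equation}
Approximating by finite sums, we get the same formula for the norm of an element of $\bar A_{\lambda}\langle\partial_y/r\rangle$. We also note three elementary facts. First, $\bar A(K)\to L$ is injective: a function vanishing at $\xi$ vanishes on the tube, hence on the components of the smooth affinoid $\{t=0\}\cap W_\lambda$ which meet it. Secondly, a non-zero element of $\bar A(K)$ becomes invertible after shrinking. Thirdly, the union of the rings $\bar A(K)$ over all shrinkings is dense in $L$. In the rest of this section $\partial$ means $\partial_y$.

We call a $\bar D$-module $\bar E$ {\sl solvable} if it is finite free over $\bar A$ and the $\partial_j$ have spectral radius at most $\omega$ on $L\otimes_{\bar A}\bar E$. This property is preserved by shrinking. The first step of the next proof is the classical continuity of the radius of convergence.

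\begin{lemma}\label{solv}
A solvable module $\bar E$ is convergent, and is perfect over $\bar R$. There is an overconvergent isocrystal $E$ on $Y$ such that $\iota_+\bar E\cong\Sp^\natural(E_{\tube Y})[c]$.
\end{lemma}
\begin{Proof}
Choose a basis of $\bar E$, with $s$ elements, and fix $r>\omega$. For some $n$, the norm of $\partial_j^n$ on $L\otimes\bar E=L^s$ is less than $r^n$. In the basis, this operator has the form $\sum_{i\le n}a_i\partial_j^{[i]}$, where the $a_i$ are matrices over $\bar A(K)$. Applying it to $y_j^i$ times the basis vectors, we see by induction on $i$ that $|a_i(\xi)|<r^n$. By \eqref{shilov} and \eqref{cauchy}, its norm on $\bar A_\lambda^s$ is less than $r^n$ for all $\lambda$ close to $1$. So the spectral radius of $\partial_j$ on $\bar A_\lambda^s$ is less than $r$.

Since $r$ is arbitrary, $\bar E$ is convergent by (C2), and so it is an $\bar R$-module. Applying $\bar R\Lot_{\bar D}-$ to its Spencer resolution shows that it is perfect. The same bound, with $|k!|\ge\omega^{|k|}$, gives the criterion (I3). By (I2), $\bar E$ is the restriction to $\{t=0\}$ of an overconvergent isocrystal $E$ on $\tube Y\subset X$.

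By Lemma \ref{basic}, (2), $\Sp^\natural(E_{\tube Y})$ is unchanged by $R_g\Lot_R-$, and is supported on $Y$. The Koszul complex of the $t_i$ on the sheaf $E_{\tube Y}$ is a resolution of $(E/tE)[-c]$, which lives on the closed set $\{t=0\}\cap\tube{D(g)}$. Therefore $\iota^!\Sp^\natural(E_{\tube Y})\cong\bar E[-c]$. This isomorphism is $\bar D$-linear, hence $\bar R$-linear by (C1). We conclude by Proposition \ref{kash}.
\end{Proof}

The next lemma is an overconvergent analogue, in $\sA$, of Caro's theorem on generic $\cO$-coherence (\cite{Ca4}).

\begin{lemma}\label{div}
Let $H$ be a finitely generated and countably presented $\bar R$-module. If $V=(L\otimes_{\bar A}H)(K)$ is finite dimensional over $L$, then $H$ is solvable after shrinking.
\end{lemma}
\begin{Proof}
We proceed in three steps.

1) {\sl Relations at $\xi$.} By Lemma \ref{baire}, the object $L\otimes_{\bar A}H$ is $V$ with its natural Banach structure. It is a module over $L\otimes\Lambda_y$, so the $\partial_j$ have spectral radius at most $\omega$ on $V$. Let $m_1,\dots,m_n$ generate $H$. After adding finitely many derivatives, we may assume that their $L$-span $V_0\subset V$ is stable under the $\partial_j$. Let $I$ be the kernel of $L[\partial]^n\to V_0$. It is finitely generated, because $L[\partial]$ is noetherian.

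The kernel of $\bar R^n\to H$ is a quotient of a direct sum of Banach spaces, and $L\otimes_{\bar A}-$ is right exact. So we can find $\lambda<1$, $r>\omega$ and a map $B\to\bar A_\lambda\langle\partial/r\rangle^n$ from a Banach space, whose composite to $H$ is zero, and such that $I$ is contained in the image of
\begin{equation}\label{rel}
L\langle\partial/r\rangle\otimes B\longrightarrow L\langle\partial/r\rangle^n .
\end{equation}
From now on $r$ is fixed, and we put $\theta=1/(2C_r)$. The constant $C_r$ of \eqref{mult} is not affected by shrinking.

2) {\sl Division.} Since the spectral radii are less than $r$, for a large integer $\nu$ there are matrices $G_j$ over $L$ such that $\partial_j^\nu m=G_jm$ in $V_0^n$ and $|G_j|<\theta r^\nu$. Here $m$ is the column of the $m_i$. The rows of $\partial_j^\nu-G_j$ lie in $I$, so they have preimages under \eqref{rel}. We approximate these preimages by finite sums with coefficients in $\bar A(K)$, after shrinking. By \eqref{shilov}, after increasing $\lambda$, we obtain matrices $\epsilon_j$ over $\bar A_\lambda\langle\partial/r\rangle$, with $\|\epsilon_j\|<\theta r^\nu$, such that the rows of $\partial_j^\nu-\epsilon_j$ vanish in
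$$
H_\lambda={\rm Coker}\big(\bar A_\lambda\langle\partial/r\rangle\otimes B\longrightarrow\bar A_\lambda\langle\partial/r\rangle^n\big).
$$
Any row $Q\in\bar A_\lambda\langle\partial/r\rangle^n$ can be written as $Q_0+\sum_jQ_j\partial_j^\nu$, where $Q_0$ has degree less than $\nu$ in each $\partial_j$, $\|Q_0\|\le\|Q\|$ and $\|Q_j\|\le r^{-\nu}\|Q\|$. Thus
$$
Q=Q_0+\sum_jQ_j(\partial_j^\nu-\epsilon_j)+Q',\qquad\|Q'\|\le\|Q\|/2 .
$$
Iterating and summing the resulting series, we find that $H_\lambda(K)$ is generated over $\bar A_\lambda$ by the rows of degree less than $\nu$ in each $\partial_j$. By Lemma \ref{baire}, $H_\lambda$ is a finite $\bar A_\lambda$-module with its natural Banach structure.

3) {\sl Conclusion.} The space $L\otimes_{\bar A_\lambda}H_\lambda$ is the cokernel of \eqref{rel}. It is spanned by rows of finite order, and $I$ vanishes in it. So it maps isomorphically onto $V_0\subset V$. After a further shrinking, $\bar E=\bar A\otimes_{\bar A_\lambda}H_\lambda$ is free, and hence solvable. By Lemma \ref{solv} and (C1), the map $\bar E\to H$ is $\bar R$-linear. It is an epimorphism, because its image contains the $m_i$. On underlying vector spaces it is injective, because the composite $\bar E(K)\to H(K)\to V$ is injective. By Lemma \ref{baire}, it is an isomorphism.
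\end{Proof}

\begin{Proof} (of Theorem \ref{gen})\\
Put $\bar N=\iota^!N$, so that $N=\iota_+\bar N$. The cohomology of $\bar N$ is countably presented. The formation of $\bar N$ commutes with shrinking, and $L\Lot_{\bar A}\bar N\cong L\Lot_AN[-c]$. Since $N$ is perfect, the cohomology of $N$, and so that of $\bar N$, stays in a fixed finite range of degrees under all shrinkings.

We show, by descending induction on $n$, that after shrinking all the $H^i(\bar N)$ with $i\ge n$ are solvable. Suppose this is known for $i>n$. These modules are free over $\bar A$, so the truncation $\tau_{\le n}\bar N$ commutes with further shrinkings, and $L\Lot_{\bar A}\tau_{\le n}\bar N$ has finite dimensional cohomology. Its cohomology in degree $n$ is $L\otimes_{\bar A}H^n(\bar N)$. By Lemma \ref{solv}, the complex $\tau_{\le n}N=\iota_+\tau_{\le n}\bar N$ is perfect. Therefore its top cohomology $\iota_+H^n(\bar N)$ is finitely generated. By Lemmas \ref{fg} and \ref{div}, $H^n(\bar N)$ becomes solvable after shrinking.

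After finitely many steps, Lemma \ref{solv} shows that all the cohomology modules of $N$ lie in the essential image of $\bD^b_{\rm cons}(\fP)$ under $\Sp^\natural$. By Proposition \ref{ffR}, this image is a triangulated subcategory of $\bD(R)$. So it contains $N$.
\end{Proof}

\section{Overcoherent Complexes and Rigid Cohomology}\label{s5}

We return to an arbitrary $\fP$. We call $F\in\bD^b_{\rm cons}(\fP)$ {\sl overcoherent} if $\Sp F$ is overcoherent.

\begin{theorem}\label{main}
Every overcoherent complex of $\sD^\dagger$-modules is isomorphic to $\Sp F$ for some $F\in\bD^b_{\rm cons}(\fP)$. The functor $\Sp$ is an equivalence between the category of overcoherent constructible complexes and $\bD^b_{\rm ovcoh}(\fP)$.
\end{theorem}
\begin{Proof}
By Theorem \ref{ff}, only the first assertion has to be proved. Let $M$ be overcoherent.

1) {\sl The question is local.} Suppose that $\fP=\fU_1\cup\fU_2$ and $M|_{\fU_i}\cong\Sp F_i$. By Theorem \ref{ff}, the resulting isomorphism over $\fU_1\cap\fU_2$ comes from an isomorphism between the restrictions of $F_1$ and $F_2$. Objects and morphisms of a derived category of sheaves can be glued along a covering by two open subsets. So we obtain a constructible complex $F$, and then an isomorphism $M\cong\Sp F$. By induction on the size of a covering, we may assume that $\fP$ is small.

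By Corollary \ref{coh}, it is now enough to show that $M^\natural$ lies in the essential image of $\bD^b_{\rm cons}(\fP)$ under $\Sp^\natural$. We argue by noetherian induction on the support $Y_0$ of $M$, which we may assume non-empty. Since the residue field is perfect, $Y_0$ is generically smooth. So we can choose $g$, $y$, $t$ as in \S\ref{s3}, such that the $t_i$ vanish on $Y_0$ and $Y=Y_0\cap D(g)$. Put $N=R_g\Lot_RM^\natural$, a perfect complex over $R_g$.

2) {\sl The complex $N$ satisfies the hypotheses of Theorem \ref{gen}.} For $f\in\cO(\fP)$ non-zero modulo $\varpi$, (D1) and (D2) give
\begin{equation}\label{loc}
(R_f\Lot_RM^\natural)(K)=\RG(\fP,M({}^\dagger V(f))).
\end{equation}
For $f=t_i$ this vanishes by (D3). So $A_{t_i}\Lot_AM^\natural=0$ by Lemma \ref{baire}, and $N$ is supported on $Y$.

Let $L'$ be the completion of $L(y_1^{1/p^\infty},\dots,y_e^{1/p^\infty})$, and $\cV'$ its ring of integers. The $y_j$ give a $p$-basis of the function field of $Y$, so $\cV'$ is a discrete valuation ring with perfect residue field. The point $\xi$ defines a section $\sigma\colon{\rm Spf}\,\cV'\to\fP_{\cV'}$, whose transfer module is $(L'\otimes\Lambda)(K)=(L'\Lot_AR)(K)$. Hence, if $M_{\cV'}$ is the base change of $M$,
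$$
(L'\Lot_AN)(K)=(L'\Lot_AM^\natural)(K)=\sigma^!M_{\cV'}[d].
$$
By (D4), this complex has finite dimensional cohomology over $L'$. Now $L'\cong L\otimes c_0(I)$ as an $L$-module, so the functor $L'\otimes_L-$ is exact. Every finite dimensional $L$-subspace of $L'$ is a topological direct summand. Therefore, for any $L$-module $H$ in $\sA$, the algebraic tensor product $L'\otimes_LH(K)$ injects into $(L'\otimes_LH)(K)$. It follows that $(L\Lot_AN)(K)$ has finite dimensional cohomology over $L$.

3) {\sl Induction.} By Theorem \ref{gen}, after shrinking, $N$ lies in the essential image. Let $N'$ be the fibre of $M^\natural\to N$, and $M'=\RGd_{V(g)}M$. The complex $M'$ is overcoherent, and its support is contained in $Y_0\cap V(g)\subsetneq Y_0$. By \eqref{loc}, $N'(K)=\RG(\fP,M')$, which is perfect over $R(K)$. So $N'\cong(M')^\natural$ by Lemma \ref{baire}, and $N'$ lies in the essential image by induction. Since this image is triangulated, it contains $M^\natural$.
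\end{Proof}

\begin{remark}
{\rm The inverse functor is explicit. Let $\fP$ be small, $M=\Sp F$ coherent, and $W\subset X$ rational open. By Lemma \ref{basic}, (3) and Corollary \ref{coh},
$$
\RG(W,F)=\Big(\varinjlim_m\cO(W)\,\widehat\otimes_A\,\widehat\sD^{(m)}(\fP)_{\mathbb Q}\Big)\Lot_{\Gamma(\fP,\sD^\dagger)}\RG(\fP,M).
$$
So $F$ is a completed inverse image of $M$, like the rigidification of \cite{La}.}
\end{remark}

\begin{corollary}\label{strata}
Let $F\in\bD^b_{\rm cons}(\fP)$ be overcoherent.\\
(1) For every locally closed $Y\subset P$, the complex $F_{\tube Y}$ is overcoherent, and $\Sp(F_{\tube Y})\cong\RGd_Y\Sp F$.\\
(2) The cohomology sheaves of $F$ are overcoherent. Hence $\bD^b_{\rm ovcoh}(\fP)$ has a bounded t-structure whose heart is equivalent, through $\Sp$, to the category of overcoherent constructible isocrystals.
\end{corollary}
\begin{Proof}
(1) It is enough to treat a closed subset $Y$ and its complement. If $\fP$ is small, Lemma \ref{basic}, (2) gives $\Sp^\natural(F_{\tube{D(f)}})\cong R_f\Lot_R\Sp^\natural F$. By \eqref{loc}, Lemma \ref{baire} and Corollary \ref{coh}, $\Sp(F_{\tube{D(f)}})\cong(\Sp F)({}^\dagger V(f))$, which is overcoherent. Iterating over local equations of $Y$, we see that, for any $\fP$, the terms of the triangle
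$$
F_{\tube Y}\longrightarrow F\longrightarrow F_{\tube{P\smallsetminus Y}}
$$
are overcoherent. Let $\fU=\fP\smallsetminus Y$. A constructible complex vanishes on $\fU_K$ if and only if it vanishes on $\tube{P\smallsetminus Y}$, since the ranks of its cohomology sheaves can be read at maximal points. So, by Theorem \ref{ff} on $\fU$, overcoherent complexes supported on $Y$ correspond to constructible complexes $G$ with $G=G_{\tube Y}$. Since $\tube Y$ is open, these have no non-zero maps to shifts of $F_{\tube{P\smallsetminus Y}}$. Thus the image of our triangle has the two properties which characterize the triangle of (D4).

(2) We may assume that $\fP$ is small. By (1) and noetherian induction, we may assume that the cohomology sheaves of $F$ have the form $E_{\tube Y}$, with $Y$ as in \S\ref{s3}. The Koszul computation in the proof of Lemma \ref{solv}, with Proposition \ref{kash}, shows that $\Sp^\natural(E_{\tube Y})$ is concentrated in degree $c$. This also holds over every principal open subset of $\fP$. So the $\Sp(\mathscr H^iF)[c]$ are the cohomology sheaves of $\Sp F$, and they are overcoherent by (D4).
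\end{Proof}

We end with the comparison of cohomologies. For isocrystals of Frobenius type, such a comparison was proved by Abe and Lazda for smooth or proper varieties (\cite{AL}), and by Lazda in general (\cite{La}).

\begin{corollary}\label{rigid}
Let $\fP$ be proper, let $Y\subset P$ be any locally closed subvariety, and let $E$ be any overconvergent isocrystal on $Y$.\\
(1) There is an isomorphism
$$
\RG_{\rm rig}(Y,E)\cong\RHom_{\sD^\dagger}\big(\RGd_Y\cO_{\fP,\mathbb Q},\,\Sp(E_{\tube Y})\big).
$$
(2) Suppose that $M=\Sp(E^\vee_{\tube Y})$ is overholonomic, and put $T=\overline Y\smallsetminus Y$. Then
$$
\RG_{\rm rig}(Y,E)\cong\RG\big(\fP,\,\Omega^\bullet_\fP\otimes(\mathbb DM)({}^\dagger T)\big),
$$
and the spaces $H^i_{\rm rig}(Y,E)$ are finite dimensional.
\end{corollary}
\begin{Proof}
Extension by zero from $\tube Y$ is fully faithful on derived categories. So, by the Spencer resolution,
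$$
\RG_{\rm rig}(Y,E)=\RHom_{\sD_X}(\cO_{\tube Y},E_{\tube Y})=\RHom_{\sD_X}(E^\vee_{\tube Y},\cO_{\tube Y}).
$$
Write $\cO=\cO_{\fP,\mathbb Q}$. By (D5) and Corollary \ref{strata}, $\Sp(\cO_{\tube Y})=\RGd_Y\cO$, which is coherent. So (1) follows from Theorem \ref{ff}.

For (2), Theorem \ref{ff} gives $\RG_{\rm rig}(Y,E)=\RHom(M,\RGd_Y\cO)$. Since $M$ is supported on $\overline Y$, this equals $\RHom(M,\cO({}^\dagger T))$. Put $M_1=(\mathbb DM)({}^\dagger T)$. The cone of $\mathbb DM_1\to M$ is overholonomic and supported on $T$. Moreover
$$
\RHom(\mathbb DM_1,\RGd_T\cO)=\RHom(\mathbb D\RGd_T\cO,M_1)=0
$$
by (D4). Therefore
$$
\RHom(M,\cO({}^\dagger T))\cong\RHom(\mathbb DM_1,\cO({}^\dagger T))\cong\RHom(\mathbb DM_1,\cO)\cong\RHom(\cO,M_1).
$$
The last term is the de Rham cohomology of the coherent complex $M_1$. It is finite dimensional, because proper direct images preserve coherence (\cite[\S4.3]{Be4}).
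\end{Proof}

\end{document}
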